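\documentclass{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}

\title{A quadratic lower bound for maximum $h$-scattered subspaces\\ of small degree and related MRD codes}
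\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum $h$-scattered subspaces of $V(r,q^n)$ can exist only if $h+1$ divides $rn$, and the linear MRD conjecture predicts that this condition is sufficient. Linearized polynomials of small degree are the usual source of examples. In this paper we show that for $h\geq2$ they meet an obstruction which is quadratic in $h$. Let $n=(h+1)t$, and let $U$ be the image of $\F_{q^t}^r$ under a $q$-polynomial of $q$-degree $\delta$ with matrix coefficients, the first and the last of which are invertible. For every $q$, if $t\geq10(h+1)r\delta$ and $U$ is maximum $h$-scattered, then $r\geq h(h+1)$. Moreover, $U$ is an iterated extension of maximum $h$-scattered subspaces which are linear over auxiliary fields of degree at least $h(h+1)$. It follows that there are no exceptional maximum $h$-scattered polynomials when $r<h(h+1)$ is coprime to $h+1$. In particular, there are none for $h=2$ and $r\in\{4,5\}$. We also describe the consequences for MRD codes.
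\end{abstract}

\section{Introduction}

Scattered subspaces were introduced by Blokhuis and Lavrauw \cite{BL}. They have since been used to construct blocking sets, two-intersection sets, complete caps and, above all, maximum rank distance (MRD) codes \cite{Sheekey}.

Let $q$ be a prime power and let $V=V(r,q^n)$ be an $r$-dimensional vector space over $\F_{q^n}$. The following notion is due to Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ}.

\begin{definition}
Let $0<h<r$. An $\F_q$-subspace $U$ of $V$ is \emph{$h$-scattered} if it spans $V$ over $\F_{q^n}$ and $\dim_{\F_q}(U\cap H)\leq h$ for every $h$-dimensional $\F_{q^n}$-subspace $H$ of $V$.
\end{definition}

For $n\geq h+1$, such a subspace satisfies
\begin{equation}\label{bound}
\dim_{\F_q}U\leq\frac{rn}{h+1}
\end{equation}
by \cite[Theorem 2.3]{CMPZ}, and it is called \emph{maximum} when equality holds. Maximum $h$-scattered subspaces correspond to $\F_{q^n}$-linear MRD codes of length $rn/(h+1)$ and minimum distance $n-h$; see \cite{ZZ}. The central question is whether they exist whenever $h+1$ divides $rn$. A positive answer is part of the linear MRD conjecture \cite[Conjecture 4.2]{NZ}.

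They exist when $h+1$ divides $r$, by taking direct sums of copies of $\{(x,x^q,\dots,x^{q^h}):x\in\F_{q^n}\}$; see \cite{CMPZ}. They also exist for $h=1$ and all even $rn$; see \cite{BBL,BGMP,BL,CMPZ17}. For $r$ odd and $n=2t$, the basic examples in \cite{BGMP} are images of $\F_{q^{3t}}$ in $\F_{q^{6t}}=V(3,q^{2t})$ under a linearized binomial. For $h=2$, the first open case was settled by Bartoli, Ghiandoni, Giannoni and Marino \cite{BGGM}, who constructed maximum $2$-scattered subspaces of $V(4,q^6)$ for $q$ an odd power of $2$. The spaces $V(r,q^6)$ were then covered for all $q$ and all $r\geq3$ in \cite{BGGMN}. Giannoni and Neri \cite{GN} proved existence whenever $n\geq h+2$, $h+1$ divides $rn$ and
\[
r\geq\frac{h+1}{\gcd(n,h+1)}\bigl(h(n-h-2)+1\bigr),
\]
and Giannoni \cite{Gia} gave explicit examples for large $r$. In both papers the subspaces are linear over a large auxiliary field, and the threshold grows with $n$.

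This raises two questions. Can the examples in $V(4,q^6)$ and $V(5,q^6)$ be extended to large $n$ by polynomials of small degree, as happens for $h=1$? Is the auxiliary field only a convenient device, or is it forced? In this paper we answer both questions for the following class of subspaces. Here $x^{(q^j)}$ denotes the entrywise $q^j$-th power of a vector or a matrix.

\begin{definition}\label{def:regular}
Let $n=(h+1)t$. A \emph{regular $q$-polynomial} of $q$-degree $\delta\geq1$ is an expression
\[
F(x)=A_0x+A_1x^{(q)}+\dots+A_\delta x^{(q^\delta)},\qquad A_j\in\Mat_r(\F_{q^n}),
\]
with $A_0$ and $A_\delta$ invertible. We put $U_F:=\{F(x):x\in\F_{q^t}^r\}\leq\F_{q^n}^r$.
\end{definition}

Every $\F_q$-subspace of dimension $rn/(h+1)$ has this form with $\delta\leq t$ (Remark \ref{rem:all}). The class contains the sums of iterates of a semilinear map studied in \cite{Gia}. When $\gcd(r,h+1)=1$, it also contains the image of $\F_{q^{rt}}$ in $\F_{q^{rn}}$ under any linearized polynomial with at least two terms. In neither case does the $q$-degree increase. Our result is the following.

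\begin{main}
Let $q$ be any prime power, $h\geq2$, $r\geq h+1$ and $n=(h+1)t$. Let $F$ be a regular $q$-polynomial of $q$-degree $\delta$, and assume $t\geq10(h+1)r\delta$. If $U=U_F$ is a maximum $h$-scattered subspace of $V=\F_{q^n}^r$, then
\[
r\geq h(h+1).
\]
More precisely, there is a chain of $\F_{q^n}$-subspaces $0=V_0<V_1<\dots<V_\ell=V$ such that, for each $i$,
\begin{enumerate}
\item[(i)] $\dim V_i/V_{i-1}\geq h(h+1)$;
\item[(ii)] the image $U_i$ of $U\cap V_i$ in $V_i/V_{i-1}$ is a maximum $h$-scattered subspace;
\item[(iii)] $U_i$ is invariant under a subfield of $\End_{\F_{q^n}}(V_i/V_{i-1})$ of degree at least $h(h+1)$ over $\F_q$.
\end{enumerate}
\end{main}

Thus, for regular $q$-polynomials of small degree, the first question has a negative answer and the auxiliary field is forced. In particular, no linearized polynomial gives maximum $2$-scattered subspaces of $V(4,q^{3t})$, or of $V(5,q^{3t})$, for infinitely many $t$ (Corollary \ref{cor:exc}). The theorem does not settle the existence problem itself: it says nothing about polynomials of $q$-degree larger than $t/(10(h+1)r)$, and we do not claim that every $r\geq h(h+1)$ occurs.

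The study of polynomials that remain scattered over infinitely many extensions was started by Bartoli and Zhou \cite{BZ}, and it was extended to MRD codes and to sequences in \cite{BZZ,BMNV}. Galois groups were brought into it by Ferraguti and Micheli \cite{FM}; see also \cite{BGZ}. The maximum $h$-scattered subspaces in these works have $r$ divisible by $h+1$. From them we take the strategy of finding an absolutely irreducible component, defined over the ground field, in a variety of forbidden relations. The way we find the component is different. We join points of the variety by explicit Artin--Schreier curves, and these curves act as block elementary matrices. Since there are $h+1\geq3$ blocks, the classical commutator relation produces full special linear groups. This is what makes the argument work for every $q$, with no use of classification theorems for finite groups.

Section \ref{sec:prel} contains the preliminary results and Section \ref{sec:proof} the proof of Main Theorem. In Section \ref{sec:poly} we apply it to linearized polynomials, and in the last section to MRD codes.

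\section{Preliminary results}\label{sec:prel}

Throughout the paper we write
\[
a=h+1\geq3,\qquad Q=q^t,\qquad K=\F_Q,\qquad E=\F_{Q^a}=\F_{q^n},
\]
and $\Omega$ is an algebraic closure of $E$. The indices $k,l$ run over $\Z/a\Z$. By an \emph{independent tuple} we mean a tuple $s=(s_l)\in E^a$ whose entries are linearly independent over $\F_q$. For a $K$-space $\cM$ we put $\cM_E=E\otimes_K\cM$ and $\overline\cM=\Omega\otimes_K\cM$. An additive map $\Phi$ is \emph{$q$-semilinear} if $\Phi(cv)=c^q\Phi(v)$ for all scalars $c$.

The following criterion is known; see \cite[Lemma 2.1]{Gia} and \cite[Proposition 2.3]{GN}.

\begin{lem}\label{lem:crit}
Let $r\geq a$ and let $U\leq E^r$ have dimension $rt$ over $\F_q$. Then $U$ is $h$-scattered if and only if the sum $\sum_ls_lU$ is direct for every independent tuple $s$.
\end{lem}
\begin{proof}
Suppose $\sum_ls_lu_l=0$ with $u_l\in U$ not all zero. Writing the $u_l$ in a basis of their $\F_q$-span, we get a nontrivial $E$-linear relation among the vectors of this basis. Complete it to $a$ vectors of $U$ independent over $\F_q$. They lie in an $h$-dimensional $E$-subspace, so $U$ is not $h$-scattered.

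Conversely, suppose that all the sums are direct. By counting they equal $E^r$, so $U$ spans $E^r$. Let $u_1,\dots,u_a\in U$ be $\F_q$-independent and let $\sum_ic_iu_i=0$ with $c_i\in E$. Choose an independent tuple $s$ with $c_i=\sum_lc_{il}s_l$ and $c_{il}\in\F_q$. Directness gives $\sum_ic_{il}u_i=0$ for each $l$, so all the $c_i$ vanish.
\end{proof}

We need two classical results. The first is a form of Lang's theorem.

\begin{thm}[\cite{Lang}]\label{thm:lang}
Let $\Phi$ be a bijective $q$-semilinear map of a finite-dimensional $\Omega$-space $\cW$, and let $W$ be the $\F_q$-space of its fixed vectors. Then $\cW=\Omega\otimes_{\F_q}W$.
\end{thm}

\begin{thm}[{\cite[Theorem 7.1]{CM}}]\label{thm:CM}
Let $X$ be an absolutely irreducible affine variety defined over $\F_Q$, of dimension $d>0$ and degree $\rho$. If $Q>2(d+1)\rho^2$, then
\[
\bigl|\#X(\F_Q)-Q^d\bigr|\leq(\rho-1)(\rho-2)Q^{d-1/2}+5\rho^{13/3}Q^{d-1}.
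\]
\end{thm}

In particular $X(\F_Q)\neq\emptyset$ if moreover $Q\geq10\rho^{13/3}$.

We now replace $F$ by a single semilinear map, in the same way as a polynomial is replaced by its companion matrix. This will allow us to pass to subobjects and quotients.

\begin{definition}
A \emph{model} is a triple $\Sigma=(\cM,\cV,\Phi)$, where $\cV\leq\cM$ are finite-dimensional $K$-spaces and $\Phi$ is a bijective $q$-semilinear map of $\cM_E$ with $\Phi(\cM)\subseteq\cM+\cV_E$. We put
\[
D(\Sigma)=\{v\in\cM:(1-\Phi)v\in\cV_E\},\qquad U(\Sigma)=(1-\Phi)D(\Sigma)\leq\cV_E.
\]
The model is \emph{direct} if, for every independent tuple $s$, the map
\begin{equation}\label{eq:direct}
D(\Sigma)^a\longrightarrow\cV_E,\qquad(v_l)\longmapsto\sum_ls_l(1-\Phi)v_l
\end{equation}
is injective.
\end{definition}

\begin{lem}\label{lem:companion}
Let $F$ be a regular $q$-polynomial of $q$-degree $\delta$ with $A_0=I$, and suppose that $U_F$ is maximum $h$-scattered. Then $U_F=U(\Sigma)$ for a direct model $\Sigma$ with $\cV=K^r$ and $\dim\cM=r\delta$.
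\end{lem}
\begin{proof}
Let $\cM=(K^r)^\delta$, let $\cV$ be the first factor, and put
\[
\Phi(x_0,\dots,x_{\delta-1})=\Bigl(-\sum_{j=1}^\delta A_jx_{j-1}^{(q)},\ x_0^{(q)},\dots,x_{\delta-2}^{(q)}\Bigr).
\]
This map is bijective because $A_\delta$ is invertible. The set $D(\Sigma)$ consists of the vectors $(x,x^{(q)},\dots,x^{(q^{\delta-1})})$ with $x\in K^r$, and $1-\Phi$ sends such a vector to $(F(x),0,\dots,0)$. Since $\dim U_F=rt$, the map $F$ is injective on $K^r$. So $\Sigma$ is direct by Lemma \ref{lem:crit}.
\end{proof}

A $K$-subspace $\cN\leq\cM$ is \emph{stable} if $\Phi(\cN_E)=\cN_E$. Using a $K$-basis of $E$ containing $1$, one sees that $\cN_E\cap(\cM+\cV_E)=\cN+(\cN\cap\cV)_E$. Hence a stable subspace defines a \emph{submodel} $(\cN,\cN\cap\cV,\Phi)$. It also defines a \emph{quotient model} $(\cM/\cN,(\cV+\cN)/\cN,\Phi)$. A model with $\cM\neq0$ is \emph{simple} if its only stable subspaces are $0$ and $\cM$.

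\begin{lem}\label{lem:subquot}
Let $\Sigma$ be a direct model. Then the maps \eqref{eq:direct} are bijective, and $|U(\Sigma)|=Q^{\dim\cV}$. All submodels and quotient models of $\Sigma$ are direct.
\end{lem}
\begin{proof}
For any model and any independent tuple $s$, let $\mathcal T_s$ be the group of pairs $(y,(\bar y_l))\in\cM_E\times(\cM/\cV)^a$ with $y\equiv\sum_ls_l\bar y_l\pmod{\cV_E}$. It has $|\cM|^a$ elements. For $v\in\cM$, the class of $(1-\Phi)v$ modulo $\cV_E$ lies in $\cM/\cV$. So we have an additive map
\[
\Psi_s:\cM^a\longrightarrow\mathcal T_s,\qquad(v_l)\longmapsto\Bigl(\sum_ls_l(1-\Phi)v_l,\ \bigl((1-\Phi)v_l\bmod\cV_E\bigr)_l\Bigr).
\]
Its kernel is the kernel of \eqref{eq:direct}. By counting, a model is direct if and only if all the $\Psi_s$ are injective, and if and only if they are all surjective. Injectivity passes to submodels. Surjectivity passes to quotient models, since $\mathcal T_s$ maps onto the corresponding group of the quotient. Finally, $D(\Sigma)^a$ is the preimage of $\cV_E\times\{0\}$ under $\Psi_s$, so \eqref{eq:direct} is bijective. Hence $|U(\Sigma)|=|D(\Sigma)|=Q^{\dim\cV}$.
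\end{proof}

Given a model, identify $\cM$ with $K^m$ and write $\Phi(v)=Cv^{(q)}$ with $C\in\GL_m(E)$. On $\overline\cM=\Omega^m$ define
\[
\varphi(v)=v^{(Q)},\qquad\Phi_k(v)=C^{(Q^k)}v^{(q)}.
\]
Then $\Phi_0$ extends $\Phi$, and $\varphi\Phi_k=\Phi_{k+1}\varphi$. For $v\in\cM$ we have $\Phi_kv=\varphi^k\Phi v$, so $(\Phi_k-\Phi_0)v\in\cV_E$. Therefore there is a $q$-semilinear map
\[
\Delta:\overline\cM\longrightarrow\overline\cV^{\,a-1},\qquad\Delta(v)=\bigl((\Phi_k-\Phi_0)v\bigr)_{k\neq0}.
\]

\begin{lem}\label{lem:onto}
If $\Sigma$ is direct and $t\geq a$, then $\Delta$ is surjective.
\end{lem}
\begin{proof}
Choose an independent tuple with entries in $K$. By Lemma \ref{lem:subquot}, $U(\Sigma)$ spans $\cV_E$ over $K$. If $v\in D(\Sigma)$ and $u=(1-\Phi)v$, then $\Delta(v)=(u-\varphi^ku)_{k\neq0}$. This expression is $K$-linear in $u$, and the image of $\Delta$ is an $\Omega$-subspace. So the image contains $(u-\varphi^ku)_{k\neq0}$ for all $u\in\cV_E$. By the linear independence of the automorphisms of $E/K$, the vectors $(\varphi^ku)_{k\in\Z/a\Z}$ with $u\in\cV_E$ span $\overline\cV^{\,a}$. The claim follows.
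\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Lemma \ref{lem:onto} uses the tuples contained in $K$, and it will account for the factor $h$ in the bound $h(h+1)$. The factor $h+1$ comes from the tuples that are $K$-bases of $E$. The aim of this section is to find a nontrivial relation for one of these tuples unless the model has large multiplicities over $\Omega$.

\subsection{An algebra attached to semilinear maps}\label{sec:algebra}

In this subsection $\cW$ is any finite-dimensional $\Omega$-space, with bijective $q$-semilinear maps $\Phi_k$, $k\in\Z/a\Z$. An $\Omega$-subspace is \emph{invariant} if it is mapped onto itself by all the $\Phi_k$. A \emph{morphism} between invariant subspaces is an $\Omega$-linear map commuting with all the $\Phi_k$.

Let $W_k$ be the fixed space of $\Phi_k$, so that $\cW=\Omega\otimes_{\F_q}W_k$ by Theorem \ref{thm:lang}. Let $W=\bigoplus_kW_k$ be the external direct sum. For an $\F_q$-linear map $\varepsilon:\Omega\to\F_q$ define
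\[
\theta_{kl}(\varepsilon):\ W_l\subseteq\cW=\Omega\otimes W_k\xrightarrow{\ \varepsilon\otimes1\ }W_k.
\]
We regard $\theta_{kl}(\varepsilon)$ as an endomorphism of $W$ vanishing on the other summands. Let $T_{kl}$ be the $\F_q$-space of all the $\theta_{kl}(\varepsilon)$. Then $T_{kk}=\F_qe_k$, where $e_k$ is the projection onto $W_k$. We denote by
\begin{itemize}
\item $\cR$ the subalgebra of $\End_{\F_q}(W)$ generated by all the $T_{kl}$;
\item $\Gamma$ the subgroup of $\cR^*$ generated by the sets $1+T_{kl}$ with $k\neq l$.
\end{itemize}

Fix bases of the $W_k$, and let $B_{kl}$ be the matrix over $\Omega$ expressing the basis of $W_l$ in that of $W_k$. The matrix of $\theta_{kl}(\varepsilon)$ is obtained by applying $\varepsilon$ to the entries of $B_{kl}$. Thus $T_{kl}$ is the smallest $\F_q$-space of matrices over $\F_q$ whose $\Omega$-span contains $B_{kl}$. From $B_{kl}=B_{kj}B_{jl}$ we get
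\begin{equation}\label{eq:T}
T_{kl}\subseteq T_{kj}T_{jl}\qquad\text{for all }k,j,l,
\end{equation}
where a product of subspaces denotes the span of the products.

\begin{lem}\label{lem:dictionary}
The map $\cN\mapsto\bigoplus_k(\cN\cap W_k)$ is an inclusion-preserving bijection from the invariant subspaces of $\cW$ to the $\cR$-submodules of $W$. Under it, morphisms correspond to $\cR$-linear maps.
\end{lem}
\begin{proof}
Since $e_k\in\cR$, a submodule has the form $\bigoplus_kN_k$ with $N_k\leq W_k$. The condition $T_{kl}N_l\subseteq N_k$ is equivalent to $N_l\subseteq\Omega\otimes N_k$. It holds for all $k,l$ exactly when all the $N_k$ have the same $\Omega$-span, and this span is then invariant. Conversely, by Theorem \ref{thm:lang}, an invariant subspace $\cN$ is spanned by each $\cN\cap W_k$.

An $\cR$-linear map is a family of $\F_q$-linear maps $f_k:N_k\to N_k'$ commuting with all the $\theta_{kl}(\varepsilon)$. This says that $f_l(w)=(1\otimes f_k)(w)$ for all $w\in N_l$, that is, all the $f_k$ have the same $\Omega$-linear extension. Such extensions are precisely the morphisms.
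\end{proof}

The next lemma is where the hypothesis $h\geq2$ is essential.

\begin{lem}\label{lem:elementary}
The group $\Gamma$ contains $1+e_k\cR e_l$ for all $k\neq l$.
\end{lem}
\begin{proof}
Let $(R_{kl})_{k\neq l}$ be the smallest family of subspaces $R_{kl}\leq\Hom(W_l,W_k)$ such that
\begin{equation}\label{eq:R}
T_{kl}\subseteq R_{kl},\qquad R_{kj}R_{jl}\subseteq R_{kl}\quad\text{for distinct }k,j,l.
\end{equation}
We have $(1+x)(1+x')=1+x+x'$ for $x,x'\in\Hom(W_l,W_k)$. For distinct $k,j,l$, $x\in\Hom(W_j,W_k)$ and $y\in\Hom(W_l,W_j)$, the commutator of $1+x$ and $1+y$ is $1+xy$. Hence the sets $\{x\in\Hom(W_l,W_k):1+\F_qx\subseteq\Gamma\}$ are subspaces satisfying \eqref{eq:R}, and $1+R_{kl}\subseteq\Gamma$.

Since $a\geq3$, by \eqref{eq:T} the subspaces $\sum_{j\neq k,l}R_{kj}R_{jl}$ of $R_{kl}$ also satisfy \eqref{eq:R}. By minimality, $R_{kl}=\sum_{j\neq k,l}R_{kj}R_{jl}$. For $j\neq k,l$ we have
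\[
R_{kl}R_{lk}R_{kj}R_{jl}\subseteq R_{kl}R_{lj}R_{jl}\subseteq R_{kj}R_{jl}\subseteq R_{kl},
\]
and therefore
\begin{equation}\label{eq:alt}
R_{kl}R_{lk}R_{kl}\subseteq R_{kl}.
\end{equation}
Now $e_k\cR e_l$ is spanned by the products $R_{k_0k_1}\cdots R_{k_{b-1}k_b}$ with $k_0=k$, $k_b=l$ and consecutive indices distinct. If three consecutive indices are distinct, we shorten the product by \eqref{eq:R}. Otherwise the indices alternate between $k$ and $l$, and if $b>1$ we shorten it by \eqref{eq:alt}. By induction on $b$, $e_k\cR e_l=R_{kl}$.
\end{proof}

\subsection{The variety of relations}

Let $\Sigma=(\cM,\cV,\Phi)$ be a model with $\dim\cM=m$. Consider
\begin{equation}\label{eq:Z}
\cZ=\Bigl\{(g,v)\in\GL_a(\Omega)\times\overline\cM^{\,a}:\ \sum_lg_{kl}(1-\Phi_k)v_l=0\ \text{ for all }k\Bigr\}.
\end{equation}
The terms $\Phi_kv_l$ have zero derivative, so the Jacobian matrix of these $am$ equations with respect to $v$ is the invertible matrix $g\otimes I_m$. Hence $\cZ$ is smooth of pure dimension $a^2$. In particular, \emph{its irreducible components are pairwise disjoint}. One of them is $\GL_a(\Omega)\times\{0\}$. We write $z\sim z'$ if $z,z'\in\cZ$ lie on the same component.

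Choose a $K$-basis $(b_j)$ of $E$ and use the coordinates $(\tilde g,v)$, where $g=(b_j^{Q^k})_{k,j}\,\tilde g$. Raising these coordinates to the $Q$-th power is the map
\[
\Fr(g,v)=\Bigl(\bigl(g_{k-1,l}^Q\bigr)_{k,l},\ (\varphi v_l)_l\Bigr).
\]
Applying $\varphi$ to the equation of index $k-1$ in \eqref{eq:Z} gives the equation of index $k$ at $\Fr(g,v)$. So $\cZ$ is defined over $K$ in these coordinates, and $\Fr$ permutes its components.

\begin{lem}\label{lem:nocomp}
Let $\Sigma$ be direct and let $t\geq10a\max\{m,a\}$. If $(g,v)\in\cZ$ and $\Fr(g,v)\sim(g,v)$, then $v=0$.
\end{lem}
\begin{proof}
The component $X$ through $(g,v)$ is fixed by $\Fr$, so it is an absolutely irreducible variety of dimension $a^2$ defined over $K$. Embed $\cZ$ in affine space by adding a variable $y$ and the equation $y\det\tilde g=1$. Put $m_1=\max\{m,a\}$. By B\'ezout's inequality, the degree $\rho$ of $X$ satisfies
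\[
\rho\leq(a+1)(q+1)^{am}\leq q^{2am_1},
\]
where we used $q+1\leq q^{8/5}$ and $a+1\leq2^{2a^2/5}$. As $Q\geq q^{10am_1}$ and $am_1\geq a^2\geq9$, we have $Q>2(a^2+1)\rho^2$ and $Q\geq10\rho^{13/3}$. By Theorem \ref{thm:CM}, $X$ contains a point $(g',v')$ fixed by $\Fr$.

For this point, $v'\in\cM^a$ and $g'_{kl}=s_l^{Q^k}$ with $s_l\in E$. Since $g'$ is invertible, $(s_l)$ is a $K$-basis of $E$. The equation of index $0$ reads $\sum_ls_l(1-\Phi)v'_l=0$. Modulo $\cV_E$ the vectors $(1-\Phi)v_l'$ lie in $\cM/\cV$, so they all vanish there. Thus $v'\in D(\Sigma)^a$, and $v'=0$ because $\Sigma$ is direct. Hence $X$ meets $\GL_a(\Omega)\times\{0\}$, and the two components coincide.
\end{proof}

Let $M_k$ be the fixed space of $\Phi_k$ on $\overline\cM$, and put $M=\bigoplus_kM_k\subseteq\overline\cM^{\,a}$. From now on we apply Subsection \ref{sec:algebra} to $\cW=\Omega\oplus\overline\cM$, with the maps $(c,v)\mapsto(c^q,\Phi_kv)$. Then
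\[
W=\F_q^a\oplus M
\]
as an $\cR$-module, and $\Gamma\leq\GL_a(\F_q)\times\GL(M)$. The generator $1+\theta_{kl}(\varepsilon)$ acts on $\F_q^a$ as $I+\varepsilon(1)E_{kl}$, where $E_{kl}$ is a matrix unit.

Matrices of size $a$ act on $\overline\cM^{\,a}$ in the usual way. The $\Phi_k$ are $\F_q$-linear, so for $\gamma\in\GL_a(\F_q)$ and $w\in M$ the point
\[
[\gamma,w]:=(\gamma,\gamma^{-1}w)
\]
lies on $\cZ$.

\begin{prop}\label{prop:connect}
Let $\gamma\in\GL_a(\F_q)$ and $w\in M$.
\begin{enumerate}
\item[(i)] If $(\beta,\xi)\in\Gamma$, then $[\beta\gamma,\xi w]\sim[\gamma,w]$.
\item[(ii)] If $\beta\in\GL_a(\F_q)$ is diagonal, then $[\beta\gamma,\beta w]\sim[\gamma,w]$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) It is enough to treat a generator $(\beta,\xi)=1+\theta_{kl}(\varepsilon)$ with $k\neq l$. Put $c=\varepsilon(1)$, so that $\beta=I+cE_{kl}$. Write
\[
w_l=\sum_{i=0}^b\omega_iy_i,\qquad y_i\in M_k,
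\]
where $\omega_0=1,\omega_1,\dots,\omega_b\in\Omega$ are $\F_q$-independent. Then $\xi w$ is obtained from $w$ by adding $\sum_{i=0}^b\varepsilon(\omega_i)y_i$ to $w_k$. The elements $\eta_i=\omega_i-\omega_i^q$, $1\leq i\leq b$, are $\F_q$-independent. Consider the curve
\[
\mathcal X:\qquad z_i^q-z_i=\eta_ix\qquad(1\leq i\leq b).
\]
It is an \'etale Galois cover of the $x$-line with group $\F_q^b$. Let $p$ be the characteristic. The quotient covers of degree $p$ are the curves $Y^p-Y=(\sum_ic_i\eta_i)x$ with $0\neq(c_i)\in\F_q^b$, and they are all irreducible. So the stabiliser of a component of $\mathcal X$ lies in no subgroup of index $p$, and $\mathcal X$ is irreducible.

For a point $(x,z)$ of $\mathcal X$, let $w(z)$ be obtained from $w$ by adding $\sum_{i=1}^bz_iy_i$ to $w_k$. We claim that
\begin{equation}\label{eq:path}
\bigl((I+xE_{kl})\gamma,\ \gamma^{-1}w(z)\bigr)\in\cZ.
\end{equation}
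Indeed, for $j\neq k$ the equation of index $j$ is $(1-\Phi_j)w_j=0$. The left-hand side of the equation of index $k$ is
\[
(1-\Phi_k)w(z)_k+x(1-\Phi_k)w_l=\sum_{i=1}^b(z_i-z_i^q+\eta_ix)y_i=0.
\]
Hence all the points \eqref{eq:path} lie on one component. The origin of $\mathcal X$ gives $[\gamma,w]$. The point $x=c$, $z_i=\varepsilon(\omega_i)-c\omega_i$ also lies on $\mathcal X$. There, the $k$-th entry of $\beta w(z)$ is
\[
w_k+\sum_{i=1}^b\bigl(\varepsilon(\omega_i)-c\omega_i\bigr)y_i+c\sum_{i=0}^b\omega_iy_i=w_k+\sum_{i=0}^b\varepsilon(\omega_i)y_i.
\]
So $\beta w(z)=\xi w$, and this point gives $[\beta\gamma,\xi w]$.

(ii) The irreducible group of invertible diagonal matrices over $\Omega$ acts on $\cZ$ by $(g,v)\mapsto(\beta g,v)$, so it preserves each component. It remains to note that $[\beta\gamma,\beta w]=(\beta\gamma,\gamma^{-1}w)$.
\end{proof}

\subsection{Simple models}

In this subsection $\Sigma$ is a simple direct model with $\cV\neq0$, and $t\geq10a\max\{m,a\}$.

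Since $\varphi\Phi_k=\Phi_{k+1}\varphi$, the map $\varphi$ permutes the invariant subspaces of $\overline\cM$, and conjugation by $\varphi$ sends morphisms to morphisms. An invariant subspace preserved by $\varphi$ is spanned by a stable $K$-subspace, so it is $0$ or $\overline\cM$.

Fix a minimal nonzero invariant subspace $\cN$ of $\overline\cM$. The sum of the subspaces $\varphi^i\cN$ is $\overline\cM$. By Lemma \ref{lem:dictionary}, $M$ is a semisimple $\cR$-module and
\begin{equation}\label{eq:decomp}
\overline\cM=\cN_1\oplus\dots\oplus\cN_e,
\end{equation}
where each $\cN_j$ is one of the $\varphi^i\cN$. The isotypic components are permuted transitively by $\varphi$. So all the simple constituents of $M$ have the same multiplicity, which we call $\mu$.

By the theorems of Schur and Wedderburn, the morphisms $\cN\to\cN$ form a finite field $L$. Put
\[
\nu=\frac{\dim_\Omega\cN}{[L:\F_q]}.
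\]
Then $\dim_L(\cN\cap M_k)=\nu$ for each $k$. Hence every simple constituent of $M$ has dimension $a\nu$ over its endomorphism field.

\begin{lem}\label{lem:nu}
We have $\dim\cV\geq\mu$ and $\nu\geq a-1$.
\end{lem}
\begin{proof}
The map $\Delta$ sends $\cN_j$ into $(\overline\cV\cap\cN_j)^{a-1}$. It is surjective by Lemma \ref{lem:onto}, so \eqref{eq:decomp} gives
\[
\overline\cV=\bigoplus_j(\overline\cV\cap\cN_j),\qquad\Delta(\cN_j)=(\overline\cV\cap\cN_j)^{a-1}.
\]
Since $\varphi\overline\cV=\overline\cV$, the summands all have the same dimension, and it is positive because $\cV\neq0$. Thus $\dim\cV\geq e\geq\mu$.

We may assume $\cN=\cN_1$. As $\cN=\Omega\otimes_{\F_q}(\cN\cap M_0)$, it is the direct sum of the eigenspaces $\cN_\chi$ of $L$, where $\chi$ runs over the $\F_q$-embeddings $L\to\Omega$. Each $\cN_\chi$ has dimension $\nu$. Every $\Phi_k$ maps $\cN_\chi$ onto $\cN_{\chi^q}$, so $\Delta(\cN_\chi)\subseteq(\overline\cV\cap\cN_{\chi^q})^{a-1}$. Since $\Delta(\cN)=(\overline\cV\cap\cN)^{a-1}\neq0$, all these inclusions are equalities, and for some $\chi$ both sides are nonzero. Hence $\nu\geq a-1$.
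\end{proof}

\begin{prop}\label{prop:mu}
We have $\mu\geq a\nu$.
\end{prop}
\begin{proof}
Let $L_1,\dots,L_c$ be the endomorphism fields of the pairwise non-isomorphic simple constituents of $M$. The submodule $\F_q^a$ of $W$ is simple by Lemma \ref{lem:dictionary}. It is not isomorphic to a constituent of $M$, because $\nu\geq2$. As $W$ is a faithful semisimple $\cR$-module, the Wedderburn--Artin theorem gives
\[
\cR=\Mat_a(\F_q)\times\prod_{i=1}^c\Mat_{a\nu}(L_i),\qquad M\cong\bigoplus_{i=1}^c\Mat_{a\nu\times\mu}(L_i).
\]
In each factor, the idempotents $e_k$ define a partition of the indices into $a$ nonempty blocks. By Lemma \ref{lem:elementary}, $\Gamma$ contains, in each factor separately, all the elementary matrices whose two indices lie in different blocks. The other elementary matrices are commutators of these. Hence
\begin{equation}\label{eq:SL}
\Gamma\supseteq\SL_a(\F_q)\times\prod_{i=1}^c\SL_{a\nu}(L_i).
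\end{equation}

Suppose that $\mu<a\nu$. An element of $M$ generates $M$ over $\cR$ if and only if each of its $c$ matrices has rank $\mu$. So generators exist, and $\prod_i\SL_{a\nu}(L_i)$ is transitive on them. Let $w$ be a generator. Then
\[
\Fr[I,w]=[\pi,w'],\qquad w'_k=\varphi(w_{k-1}),
\]
where $\pi$ is the permutation matrix with $\pi_{k,k-1}=1$. The bijection $w\mapsto w'$ of $M$ maps the submodule attached to an invariant subspace $\cN'$ onto the one attached to $\varphi\cN'$. So it permutes the proper submodules, and $w'$ is a generator.

Choose a diagonal matrix $\beta\in\GL_a(\F_q)$ with $\det(\beta\pi)=1$. It acts on $M$ as the unit $\sum_k\beta_{kk}e_k$ of $\cR$, so $\beta w'$ is a generator too. By \eqref{eq:SL} there is $\xi$ with $(\beta\pi,\xi)\in\Gamma$ and $\xi w=\beta w'$. Proposition \ref{prop:connect} now gives
\[
[I,w]\sim[\beta\pi,\beta w']\sim[\pi,w']=\Fr[I,w].
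\]
Since $w\neq0$, this contradicts Lemma \ref{lem:nocomp}.
\end{proof}

\begin{thm}\label{thm:simple}
Let $\Sigma=(\cM,\cV,\Phi)$ be a simple direct model with $\cV\neq0$, and let $t\geq10a\max\{\dim\cM,a\}$. Then $\dim\cV\geq h(h+1)$, and $U(\Sigma)$ is a maximum $h$-scattered subspace of $\cV_E$. It is invariant under a subfield of $\End_E(\cV_E)$ of degree at least $h(h+1)$ over $\F_q$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:nu} and Proposition \ref{prop:mu},
\[
\dim\cV\geq\mu\geq a\nu\geq a(a-1)=h(h+1).
\]
By Lemmas \ref{lem:subquot} and \ref{lem:crit}, $U(\Sigma)$ is maximum $h$-scattered.

Let $\mathcal A$ be the $\F_q$-algebra of morphisms $\overline\cM\to\overline\cM$. By Lemma \ref{lem:dictionary}, $\mathcal A\cong\End_\cR(M)\cong\prod_i\Mat_\mu(L_i)$. Conjugation by $\varphi$ is an $\F_q$-algebra automorphism $\alpha$ of $\mathcal A$. Let $J$ be its fixed ring. The kernel of an element of $J$ is invariant and is preserved by $\varphi$. So the nonzero elements of $J$ are invertible, and $J$ is a finite field.

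The algebra $\Omega\otimes_{\F_q}\mathcal A$ is a product of copies of $\Mat_\mu(\Omega)$, which are permuted by $1\otimes\alpha$. Consider one cycle of this permutation, of length $b$. The fixed ring of $1\otimes\alpha$ on the product of these $b$ factors is isomorphic to the fixed ring of $(1\otimes\alpha)^b$ on one of them. Automorphisms of $\Mat_\mu(\Omega)$ are inner, so this ring is the centraliser of a matrix and has dimension at least $\mu$. Hence $[J:\F_q]\geq\mu\geq h(h+1)$.

The elements of $J$ commute with $\varphi$, so they preserve $\cM$. They commute with the $\Phi_k$, so they preserve $\overline\cV$, which is the image of $\Phi_1-\Phi_0$ by Lemma \ref{lem:onto}. Therefore they preserve $\cV_E$, $D(\Sigma)$ and $U(\Sigma)$. The field $J$ acts $E$-linearly on $\cV_E\neq0$, and hence faithfully.
\end{proof}

\subsection{End of the proof}

Applying $A_0^{-1}\in\GL_r(E)$, we may assume $A_0=I$. Let $\Sigma=(\cM,\cV,\Phi)$ be the direct model of Lemma \ref{lem:companion}, so that $V=\cV_E$ and $U=U(\Sigma)$. Take a maximal chain of stable subspaces $0=\cM_0<\cM_1<\dots<\cM_b=\cM$, and put $V_i=(\cV\cap\cM_i)_E$.

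By Lemma \ref{lem:subquot}, the subspace attached to the submodel on $\cM_i$ has $Q^{\dim V_i}$ elements. It is contained in $U\cap V_i$, and $|U\cap V_i|^a\leq|V_i|$ by Lemma \ref{lem:crit}. So it equals $U\cap V_i$.

The model $\Sigma_i$ induced on $\cM_i/\cM_{i-1}$ is simple, and it is direct by Lemma \ref{lem:subquot}. The space $U(\Sigma_i)$ lies in $V_i/V_{i-1}$. It contains the image of $U\cap V_i$, and the two have the same size, so they coincide. Since $\dim\cM_i/\cM_{i-1}\leq r\delta$ and $a\leq r\delta$, Theorem \ref{thm:simple} applies to every $\Sigma_i$ with $V_i\neq V_{i-1}$. Deleting the repetitions from $V_0\leq V_1\leq\dots\leq V_b$, we obtain a chain satisfying (i), (ii) and (iii). As $V\neq0$, it has at least one step, so $r\geq h(h+1)$. \qed

\section{Linearized polynomials}\label{sec:poly}

Let $\gcd(r,h+1)=1$. Then a $K$-basis of $\F_{q^{rt}}$ is an $E$-basis of $\F_{q^{rn}}$, and we can take $V(r,q^n)=\F_{q^{rn}}$. Every $\F_q$-linear map $\F_{q^{rt}}\to\F_{q^{rn}}$ is given by a linearized polynomial $f=\sum_jc_jX^{q^j}\in\F_{q^{rn}}[X]$ of $q$-degree less than $rt$. So every $\F_q$-subspace of dimension $rt$ has the form
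\[
U_f=\{f(x):x\in\F_{q^{rt}}\}.
\]
When $h+1$ is prime, this description covers all the parameters with $(h+1)\mid rn$ and $(h+1)\nmid r$. In this setting no assumption on the coefficients is needed.

\begin{thm}\label{thm:poly}
Let $h\geq2$, $h+1<r<h(h+1)$, $\gcd(r,h+1)=1$ and $n=(h+1)t$ with $t\geq2$. If $U_f$ is a maximum $h$-scattered subspace of $\F_{q^{rn}}$, then the $q$-degree of $f$ is larger than $t/(10(h+1)r)$.
\end{thm}
\begin{proof}
The map $x\mapsto x^q$ permutes $\F_{q^{rt}}$, so we may assume $c_0\neq0$ without increasing the $q$-degree $\delta$. If $\delta=0$, then $U_f$ is a $K$-subspace. For $\lambda\in K\setminus\F_q$ the sum $U_f+\lambda U_f$ is then not direct, against Lemma \ref{lem:crit}. So $\delta\geq1$. Let $b_1,\dots,b_r$ be a $K$-basis of $\F_{q^{rt}}$. For $x_i\in K$,
\[
f\Bigl(\sum_ix_ib_i\Bigr)=\sum_{j=0}^\delta\sum_ic_jb_i^{q^j}x_i^{q^j}.
\]
If $c_j\neq0$, the elements $c_jb_i^{q^j}$, $1\leq i\leq r$, form an $E$-basis of $\F_{q^{rn}}$. So $f$ is a regular $q$-polynomial of $q$-degree $\delta$, and Main Theorem gives $t<10(h+1)r\delta$.
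\end{proof}

In analogy with \cite{BZ}, call a linearized polynomial $f\in\Omega[X]$ \emph{exceptional maximum $h$-scattered in dimension $r$} if, for infinitely many $t$, its coefficients lie in $\F_{q^{r(h+1)t}}$ and $U_f$ is a maximum $h$-scattered subspace of $V(r,q^{(h+1)t})$.

\begin{cor}\label{cor:exc}
Let $h\geq2$, $h+1<r<h(h+1)$ and $\gcd(r,h+1)=1$. For every $q$, there is no exceptional maximum $h$-scattered polynomial in dimension $r$. In particular, there is no exceptional maximum $2$-scattered polynomial in dimension $4$ or $5$.
\end{cor}

The subspaces considered in \cite{Gia} for $n=(h+1)t$ are
\[
U_b(P)=\Bigl\{\sum_{j=0}^\delta b_jP^jx:x\in K^r\Bigr\},\qquad b_j\in E,
\]
where $P(x)=Ax^{(q)}$ with $A\in\GL_r(K)$. If $b_0b_\delta\neq0$ and $\delta\geq1$, they come from a regular $q$-polynomial, so we get the following.

\begin{cor}
Let $h\geq2$, $\delta\geq1$, $b_0b_\delta\neq0$ and $t\geq10(h+1)r\delta$. If $U_b(P)$ is maximum $h$-scattered, then $r\geq h(h+1)$.
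\end{cor}

The inequality $r\geq h(h+1)$ was derived from two kinds of independent tuples only: those contained in $K$ and the $K$-bases of $E$. The next result shows that these tuples exclude no value $r>h(h+1)$. Recall that $P$ is \emph{irreducible} if it preserves no nonzero proper $K$-subspace. Such maps exist for all $r,t\geq2$; see \cite[Lemma 2.2]{Gia}.

\begin{prop}
Let $r>h(h+1)$, let $P$ be irreducible, let $E=K(\omega)$ and put $F=\sum_{j=0}^h\omega^jP^j$. Let $s$ be an independent tuple which is contained in $K$ or is a $K$-basis of $E$. If $x_l\in K^r$ and $\sum_ls_lF(x_l)=0$, then all the $x_l$ vanish.
\end{prop}
\begin{proof}
Suppose that $s$ is contained in $K$. Comparing the coefficients of $\omega^j$ gives $\sum_ls_lP^jx_l=0$, that is, $\sum_ls_l^{q^{-j}}x_l=0$ for $0\leq j\leq h$. The Moore matrix $(s_l^{q^{-j}})_{j,l}$ is invertible, so all the $x_l$ vanish.

Suppose that $s$ is a $K$-basis. Then so is $(\omega^hs_l)_l$. Expanding the relation in this basis expresses each $P^hx_l$ as a $K$-linear combination of the vectors $P^jx_k$ with $j<h$. The span of these vectors is therefore preserved by $P$. Its dimension is at most $h(h+1)<r$, so it is zero.
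\end{proof}

\begin{rem}\label{rem:all}
Every $\F_q$-linear map $K^r\to E^r$ can be written as $\sum_{j<t}A_jx^{(q^j)}$. The matrix $A_0$ is a sum of two invertible matrices over $E$, and $x^{(q^t)}=x$ on $K^r$. So every subspace of dimension $rt$ is $U_F$ for a regular $q$-polynomial of $q$-degree $t$.

Neither hypothesis of Main Theorem can simply be removed. The subspaces of $V(4,q^6)$ and $V(5,q^6)$ in \cite{BGGM,BGGMN} have $t=2$ and $r<h(h+1)$, so some lower bound on $t$ is needed. The subspace $\{(x,x^q,\dots,x^{q^h}):x\in E\}$ is given by a $q$-polynomial of $q$-degree $h$ on $K^{h+1}$ whose coefficients have rank one, so some condition on the coefficients is needed too. We do not know whether the invertibility of $A_0$ and $A_\delta$ can be dropped when $(h+1)\nmid r$, or whether the bound on $\delta$ can then be dropped for large $t$.
\end{rem}

\section{Rank-metric codes}

The \emph{rank weight} of a vector of $\F_{q^n}^N$ is the dimension of the $\F_q$-span of its entries. An $[N,r,d]_{q^n/q}$ code is an $r$-dimensional $\F_{q^n}$-subspace of $\F_{q^n}^N$ whose least nonzero rank weight is $d$. For $N\geq n$ the Singleton-like bound \cite{Delsarte} reads
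\[
nr\leq N(n-d+1),
\]
and the code is MRD when equality holds.

A $q$-polynomial $F$ as in Definition \ref{def:regular} gives the code
\[
\cC_F=\bigl\{\bigl(y\cdot F(x_1),\dots,y\cdot F(x_N)\bigr):y\in\F_{q^n}^r\bigr\},\qquad N=rt,
\]
where $x_1,\dots,x_N$ is an $\F_q$-basis of $K^r$.

\begin{cor}\label{cor:codes}
Let $h\geq2$, $r\geq h+1$ and $n=(h+1)t$, and let $F$ be a regular $q$-polynomial of $q$-degree $\delta\leq t/(10(h+1)r)$. If $\cC_F$ is an $[N,r,d]_{q^n/q}$ MRD code, then $d=n-h$ and
\[
N\geq(n-d)\,n.
\]
\end{cor}
\begin{proof}
The equality $nr=N(n-d+1)$ gives $d=n-h$. Let $s$ be an independent tuple, and suppose $\sum_ls_lU_F\neq E^r$. Then there is $y\neq0$ with $\Tr_{q^n/q}(s_l\,y\cdot u)=0$ for all $l$ and all $u\in U_F$. The codeword defined by $y$ is nonzero, since $\cC_F$ has dimension $r$, and its rank weight is at most $n-h-1$. This is a contradiction. So $\sum_ls_lU_F=E^r$ for every $s$. By counting, $\dim U_F=rt$ and all these sums are direct. By Lemma \ref{lem:crit}, $U_F$ is maximum $h$-scattered. Main Theorem gives $r\geq h(h+1)$, that is, $N=rt\geq hn$.
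\end{proof}

\begin{rem}
The linear MRD conjecture predicts $[4t,4,3t-2]_{q^{3t}/q}$ and $[5t,5,3t-2]_{q^{3t}/q}$ MRD codes for all $t$. For $t=2$ they were found in \cite{BGGM,BGGMN}. Up to equivalence, every code with these parameters consists of the maps
\[
\F_{q^{rt}}\longrightarrow\F_{q^{3t}},\qquad x\longmapsto\Tr_{q^{3rt}/q^{3t}}\bigl(yf(x)\bigr),\qquad y\in\F_{q^{3rt}},
\]
for some linearized polynomial $f$, where $r\in\{4,5\}$. By Theorem \ref{thm:poly} and the proof of Corollary \ref{cor:codes}, for $t\geq2$ the $q$-degree of $f$ must be larger than $t/(30r)$. So these codes, if they exist for large $t$, require polynomials whose $q$-degree grows linearly with the length.
\end{rem}

\end{document}
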